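\documentclass[a4paper, 12pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{{\sc Lemma}}[section]
\newtheorem{proposition}[lemma]{{\sc Proposition}}
\newtheorem{theorem}[lemma]{{\sc Theorem}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{{\sc Remark}}
\numberwithin{equation}{section}

\def\Gg{{\mathfrak{g}}}
\def\BA{{\mathbb{A}}}
\def\BC{{\mathbb{C}}}
\def\BF{{\mathbb{F}}}
\def\BQ{{\mathbb{Q}}}
\def\BR{{\mathbb{R}}}
\def\BZ{{\mathbb{Z}}}
\def\CA{{\mathcal A}}
\def\CB{{\mathcal B}}
\def\CC{{\mathcal C}}
\def\CI{{\mathcal I}}
\def\CL{{\mathcal L}}
\def\CN{{\mathcal N}}
\def\CO{{\mathcal O}}
\def\CY{{\mathcal Y}}
\def\ff{{\mathbf f}}
\def\bB{{\mathbf B}}
\def\one{{\mathbf 1}}
\def\ii{{\mathbf i}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
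\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\length}{length}

\begin{document}
\title[Decomposition numbers and blocks]
{Decomposition numbers and blocks for a quantum group of indefinite type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the blocks of integrable highest weight modules for every symmetrizable Kac-Moody algebra of indefinite type, both in positive characteristic and at complex roots of unity $q\ne\pm1$. Apart from the one-dimensional modules, they are the cosets of the root lattice. We deduce this by showing that, deep in the dominant chamber, every decomposition number of a non-trivial Weyl module is at least a fixed positive proportion of the corresponding weight multiplicity.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Gg$ be a symmetrizable Kac-Moody algebra, let $K$ be a field, and let $z\in K^\times$. Specializing Lusztig's integral form at $q=z$ attaches to each dominant weight $\lambda$ a Weyl module $V_z(\lambda)$, which has the Weyl-Kac character, and its simple quotient $L_z(\lambda)$. Tanisaki \cite{Tan} proved that the two coincide, and that complete reducibility holds, as long as $z$ is not a root of $1$. Here we take up the remaining values of $z$. They include $z=1$ in characteristic $p$, which is the modular representation theory of Kac-Moody groups. The basic problems are to find the decomposition numbers $[V_z(\lambda):L_z(\mu)]$ and the blocks.

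In finite type the starting point for both problems is the linkage principle (Andersen \cite{And}; Andersen, Polo and Wen \cite{APW}), and the blocks of semisimple groups were found by Donkin \cite{Don}. In affine type the modules of level one were studied in \cite{DKK}, \cite{CJ}, \cite{BK}, \cite{Tsu}, and reducible Weyl modules of higher level were found by Mathieu \cite{Mat} and Lai \cite{Lai}. Lai and Wang conjectured a strong linkage principle for affine algebras in characteristic $p$ \cite[Conjecture 6.1]{Lai}, and it is noted there that the formulation makes sense for every symmetrizable $\Gg$. In indefinite type we know of no published determination of the blocks in any example. A related degeneracy in small characteristic was found by Marquis \cite{Mar}.

We solve the block problem in indefinite type, and the decomposition problem asymptotically. Suppose that $\Gg$ is indecomposable of indefinite type and that $z$ is a root of $1$. We exclude only the classical values $z=\pm1$ in characteristic $0$. Let $\gamma$ run through the root lattice inside a closed cone which, apart from its vertex, lies in the interior of the fundamental chamber of imaginary roots. We prove that there is a constant $c>0$ such that
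\begin{align*}
[V_z(\lambda):L_z(\lambda-\gamma)]&\geqq c\,\dim V_z(\lambda)_{\lambda-\gamma}>0,\\
\dim L_z(\lambda)_{\lambda-\gamma}&\leqq e^{-c\Ht\gamma}\dim V_z(\lambda)_{\lambda-\gamma}
\end{align*}
for every such $\gamma$ of large height and every dominant $\lambda$ with $\dim V_z(\lambda)>1$ (Theorem \ref{thm:main}). No congruence condition is imposed on $\gamma$. Thus the trivial upper bound for decomposition numbers is attained up to a constant. It follows that two non-trivial simple integrable modules lie in the same block exactly when their highest weights are congruent modulo the root lattice (Theorem \ref{thm:blocks}). So there is no linkage principle in indefinite type, however large the characteristic or the order of $z$ may be. We do not obtain a closed formula for individual simple characters, and our results do not bear on the affine conjecture itself.

The proof runs as follows. It is enough to treat a complex root of unity $\zeta\ne\pm1$. As in \cite{Tan} we use a modified algebra with a modified denominator. There the modification turns out to change nothing; here we show that it changes the domain of convergence. We first prove a vanishing theorem of Kempf type, which lets us compute enough of the order at $\zeta$ of the determinants of the Drinfeld pairing. Next we show that the denominator $D$ has a simple zero on the boundary of the domain of convergence of $D^{-1}$. The generating function of the orders of the determinants turns out to have a double pole there, and this forces the character of the modified algebra to converge beyond the boundary. The theorems follow by expanding the Weyl-Kac character in terms of modified Verma characters.

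Several of the tools have well-known sources. Crystal bases were used to prove Kempf vanishing in finite type by Ryom-Hansen \cite{RH}, and our induction was suggested by the two crystal structures in Kashiwara \cite{Kas3}. The use of torsion of complexes to obtain sum formulas follows Andersen and Kulkarni \cite{AK}. The convex domain of convergence goes back to Kac and Peterson \cite{KP}, and the passage from a simple pole to coefficient asymptotics is the method of \cite{BR}, \cite{PW}.

\section{quantized enveloping algebras}

Let $(a_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix with Kac-Moody algebra $\Gg$ and Weyl group $W$. Choose positive integers $d_i$ with greatest common divisor $1$ such that $(d_ia_{ij})$ is symmetric. We fix a lattice $P$, linearly independent $\alpha_i\in P$, and $h_i\in\Hom(P,\BZ)$, $\varpi_i\in P$ with $\langle\alpha_j,h_i\rangle=a_{ij}$ and $\langle\varpi_j,h_i\rangle=\delta_{ij}$. Put $\rho=\sum\varpi_i$, $Q=\sum\BZ\alpha_i$ and $Q^+=\sum\BZ_{\geqq0}\alpha_i$. Let $P^+$ be the set of dominant weights, and $P^0$ the set of weights annihilated by all $h_i$. Define $(\;,\;)$ on $P\times Q$ by $(\lambda,\alpha_i)=d_i\langle\lambda,h_i\rangle$, and put
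\[
\kappa(\gamma)=\tfrac12(\gamma,\gamma)-(\rho,\gamma)\in\BZ\qquad(\gamma\in Q).
\]
We call $\gamma$ antidominant if $\langle\gamma,h_i\rangle\leqq0$ for all $i$. If $\gamma\in Q^+\setminus\{0\}$ is antidominant, then $\kappa(\gamma)<0$.

A series will mean a formal sum $F=\sum_{\gamma\in Q^+}F_\gamma e(-\gamma)$. Inequalities between series are coefficientwise. For a $Q^+$-graded space $H$ we put $\ch H=\sum\dim H_\gamma\,e(-\gamma)$, and we write $H_+$ for its part of non-zero degree. Let $\Delta^+$ be the set of positive roots, let $m_\alpha=\dim\Gg_\alpha$, and let $w\circ\lambda=w(\lambda+\rho)-\rho$. The denominator is
\[
D=\prod_{\alpha\in\Delta^+}(1-e(-\alpha))^{m_\alpha}=\sum_{w\in W}\sgn(w)e(w\circ0).
\]
Thus $D_\gamma\in\{0,\pm1\}$, and $D_\gamma=0$ unless $\kappa(\gamma)=0$. We write $D^{-1}=\sum\wp(\gamma)e(-\gamma)$.

Let $\BF=\BQ(q)$, $\BA=\BZ[q,q^{-1}]$ and $q_i=q^{d_i}$. Let $U$ be the quantized enveloping algebra over $\BF$, with generators $e_i,f_i,k_h$ and the conventions of \cite{Lus}. Denote by $\ff$ the subalgebra generated by the $f_i$, graded by $|f_i|=\alpha_i$, and by $\ff_\BA$ the $\BA$-subalgebra generated by the divided powers $f_i^{(n)}$. Then $\ch\ff=D^{-1}$.

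We recall some facts from \cite[Chapter 1]{Lus}. Give $\ff\otimes\ff$ the product
\begin{equation}\label{eq:twist}
(a\otimes b)(a'\otimes b')=q^{(|b|,|a'|)}aa'\otimes bb'.
\end{equation}
There is a coassociative algebra homomorphism $r:\ff\to\ff\otimes\ff$, written $r(a)=\sum a_{(1)}\otimes a_{(2)}$, for which the $f_i$ are primitive. It maps $\ff_\BA$ into $\ff_\BA\otimes\ff_\BA$. The Drinfeld pairing, in Lusztig's normalization, is the non-degenerate symmetric form on $\ff$ with
\[
(1,1)=1,\qquad (f_i,f_j)=\delta_{ij}(1-q_i^{-2})^{-1},\qquad (a,bb')=\sum(a_{(1)},b)(a_{(2)},b').
\]
Put $g_i=(1-q_i^{-2})f_i$. Then $(g_i^n,f_i^{(n)})$ is a power of $q$. The antipode $S$ for $r$ sends a monomial $f_{i_1}\cdots f_{i_n}$ of degree $\gamma$ to $(-1)^nq^{\kappa(\gamma)}f_{i_n}\cdots f_{i_1}$. Hence
\begin{equation}\label{eq:S2}
S^2=q^{2\kappa(\gamma)}\quad\text{on }\ff_\gamma.
\end{equation}

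Define operators on $\ff$ by
\[
l_ia=f_ia,\qquad l'_ia=q^{(\alpha_i,|a|)}af_i,\qquad \ad_{i,c}=l_i-q_i^{2c}l'_i\quad(c\in\BZ).
\]
Since $l'_il_i=q_i^2l_il'_i$, their divided powers with respect to $q_i$ satisfy
\begin{equation}\label{eq:ad}
\begin{split}
\ad_{i,c}^{(n)}a&=\sum_{s+t=n}(-1)^tq_i^{st+2ct}\,l_i^{(s)}{l'_i}^{(t)}a\\
&=\sum_{s+t=n}(-1)^tq_i^{t(n-1+2c+\langle|a|,h_i\rangle)}f_i^{(s)}af_i^{(t)}.
\end{split}
\end{equation}
We also have
\begin{equation}\label{eq:rad}
r(\ad_{i,c}^{(n)}a)=\sum_{m+k=n}\sum q_i^{k(m+\langle|a_{(1)}|,h_i\rangle)}
\ad^{(m)}_{i,c+k+\langle|a_{(2)}|,h_i\rangle}a_{(1)}\otimes\ad_{i,c}^{(k)}a_{(2)}.
\end{equation}
For $n=1$ this follows from \eqref{eq:twist}. On comparing the coefficients of $l_i^{(s)}{l'_i}^{(t)}$ in the first factor, the induction step becomes the identity $[s+k+t]=q_i^{-k-t}[s]+q_i^{s-t}[k]+q_i^{s+k}[t]$ between $q_i$-integers.

For a weight module $M$ let $M^\vee$ be its graded dual. Here $U$ acts through the anti-automorphism which exchanges $e_i$ with $f_i$ and fixes $k_h$. Let $M(\lambda)=\ff v_\lambda$ be the Verma module, and identify $M(\lambda)^\vee$ with $\ff$ by the Drinfeld pairing. Transposing the commutation formula \cite[3.1.6]{Lus}, we find that the action on $a\in\ff_\beta\subset M(\lambda)^\vee$ is
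\begin{equation}\label{eq:dual}
e_i^{(n)}\cdot a=\sum(f_i^{(n)},a_{(1)})a_{(2)},\qquad
f_i\cdot a=q^{(\lambda-\beta-\rho,\alpha_i)}\ad_{i,-\langle\lambda,h_i\rangle}a.
\end{equation}
The power of $q$ in the second formula disappears if we rescale each $\ff_\beta$ by $q^{(\lambda,\beta)-(\beta,\beta)/2}$. By Zariski density, $f_i\mapsto l_i-t_il'_i$ therefore defines an $\ff$-module structure $\nabla_t$ on $\ff$ for every $t\in\BF^I$. For $t_i=q_i^{-2\langle\lambda,h_i\rangle}$ it is isomorphic to $M(\lambda)^\vee$.

Let $\psi_t:\ff\to\nabla_t=\ff$ be the map $a\mapsto a\cdot1$. For the above value of $t$ the Shapovalov form of $M(\lambda)$ is $(\psi_ta,b)$, up to a power of $q$ in each degree. The quantum Shapovalov determinant formula (\cite[4.1.16]{Jos}; see also \cite{DK}, \cite{JL}) now reads
\begin{equation}\label{eq:Shap}
\det(\psi_t|\ff_\gamma)=\prod_{\alpha\in\Delta^+}\prod_{n\geqq1}
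\bigl(1-t^\alpha q^{n(\alpha,\alpha)-2(\rho,\alpha)}\bigr)^{m_\alpha\wp(\gamma-n\alpha)}.
\end{equation}
It is usually stated up to a scalar, which is fixed here by $\psi_0=\mathrm{id}$.

Let $\bB$ be the canonical basis of $\ff_\BA$, identified with the crystal $B(\infty)$. We use the standard notation $\tilde f_i$, $\tilde f_i^*$, $\varepsilon_i$, $\varepsilon_i^*$ and $\varphi_i(b)=\varepsilon_i(b)-\langle|b|,h_i\rangle$. Put $\CI_i^k=\sum_{n\geqq k}\ff_\BA f_i^{(n)}$. We need the following two facts (\cite[14.3.2]{Lus}, \cite{Kas1}, \cite[Theorem 2.2.1]{Kas2}).
\begin{itemize}
\item[(B1)] $\CI_i^k$ is spanned by the $b\in\bB$ with $\varepsilon_i^*(b)\geqq k$. The map $\tilde f_i^{*k}$ is a bijection from $\{\varepsilon_i^*=0\}$ onto $\{\varepsilon_i^*=k\}$, and $b_0f_i^{(k)}\equiv\tilde f_i^{*k}b_0$ modulo $\CI_i^{k+1}$ when $\varepsilon_i^*(b_0)=0$.
\item[(B2)] Let $b=\tilde f_i^{*k}b_0$ with $\varepsilon_i^*(b_0)=0$. Then
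\[
\varphi_i(b)=\max(\varphi_i(b_0)-2k,-k),\qquad \varphi_j(b)=\varphi_j(b_0)-ka_{ji}\quad(j\ne i).
\]
If $j\ne i$ or $\varphi_i(b_0)>k$, then $\varepsilon_i^*(\tilde f_jb_0)=0$ and $\tilde f_jb=\tilde f_i^{*k}\tilde f_jb_0$. If $\varphi_i(b_0)\leqq k$, then $\tilde f_ib=\tilde f_i^*b$.
\end{itemize}

\section{specialization}

Regard a field $K$ as an $\BA$-algebra through $q\mapsto z\in K^\times$, and put $\ff_z=K\otimes_\BA\ff_\BA$. By a $U_z$-module we mean a unital module over the specialization of Lusztig's modified form \cite[Chapter 31]{Lus}. It is a $P$-graded $K$-space with operators $e_i^{(n)}$ and $f_i^{(n)}$.

Let $\CO_z$ be the category of $U_z$-modules which have finite-dimensional weight spaces and whose weights lie in finitely many sets $\lambda-Q^+$. Let $\CO_z^{\rm int}$ be its subcategory of integrable modules. The simple objects of $\CO_z$ are the simple quotients $L_z(\lambda)$ of the Verma modules $M_z(\lambda)$, $\lambda\in P$, and the integrable ones are those with $\lambda\in P^+$. For $V\in\CO_z$ the composition multiplicities are the non-negative integers determined by $\ch V=\sum_\mu[V:L_z(\mu)]\ch L_z(\mu)$.

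For $\lambda\in P^+$ the Weyl module $V_z(\lambda)$ is the specialization of the $\ff_\BA$-span of a highest weight vector in the simple $U$-module $L(\lambda)$. It is an integrable highest weight module, and
\begin{equation}\label{eq:WK}
\ch V_z(\lambda)=e(\lambda)N_\lambda D^{-1},\qquad N_\lambda=\sum_{w\in W}\sgn(w)e(w\circ\lambda-\lambda).
\end{equation}

\begin{lemma}\label{lem:red}
Let $z\in K$ be a root of $1$, and assume $z\ne\pm1$ if $K$ has characteristic $0$. There is a complex root of unity $\zeta\ne\pm1$ such that for all $\lambda\in P^+$ and $\mu\in P$
\[
\dim L_z(\lambda)_\mu\leqq\dim L_\zeta(\lambda)_\mu,\qquad
[V_z(\lambda):L_z(\mu)]\geqq[V_\zeta(\lambda):L_\zeta(\mu)].
\]
\end{lemma}
\begin{proof}
Simple characters are given by ranks of Shapovalov forms, so they do not change under field extension. This settles characteristic $0$.

If $K$ has characteristic $p$ and $z$ has order $m$, take $\zeta$ of order $mp^2$. There is a ring homomorphism $\BZ[\zeta]\to K$ sending $\zeta$ to $z$, and the localization of $\BZ[\zeta]$ at its kernel is a discrete valuation ring. Over this ring a highest weight vector of $L_\zeta(\mu)$ generates a lattice, whose reduction is a highest weight module. Hence $\ch L_\zeta(\mu)$ is the sum of $\ch L_z(\mu)$ and a non-negative combination of other simple characters. Both inequalities follow.
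\end{proof}

For a $P$-graded $\ff_z$-module $Y$ put $H_*(Y)=\Tor^{\ff_z}_*(K,Y)$, where $f_i$ has weight $-\alpha_i$. For $i\in I$ consider the parabolic subalgebra generated by $\ff_z$ and the $e_i^{(n)}$. Let $\CY_i$ be the category of its graded modules which satisfy the finiteness conditions of $\CO_z$ and are integrable with respect to $e_i^{(n)},f_i^{(n)}$. If $m=\langle\lambda,h_i\rangle\geqq0$, then $\CY_i$ contains the quotient $Y_i(\lambda)=K\otimes\ff_\BA/\CI_i^{m+1}$ of $M_z(\lambda)$.

\begin{lemma}\label{lem:rank1}
If $Y\in\CY_i$ and $\langle\mu,h_i\rangle=-1$, then $H_*(Y)_\mu=0$.
\end{lemma}
\begin{proof}
By (B1), $\ff_z$ is a free right module over $E=\bigoplus_nKf_i^{(n)}$. Hence $H_*(Y_i(\lambda))$ is $\Tor_*^E(K,E/\bigoplus_{n>m}Kf_i^{(n)})$, shifted by $\lambda$. Its weights are among $\lambda$ and the $\lambda-n\alpha_i$ with $n>m$, and none of these equals $\mu$.

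In general we use induction on the number of elements of $\mu+Q^+$ which are less than or equal to a weight of $Y$. If there are none, the assertion is clear. Otherwise let $\lambda\in\mu+Q^+$ be a maximal weight of $Y$. By integrability $m=\langle\lambda,h_i\rangle\geqq0$ and $f_i^{(n)}Y_\lambda=0$ for $n>m$. We obtain a morphism $Y_i(\lambda)\otimes Y_\lambda\to Y$ in $\CY_i$, and the induction hypothesis applies to its kernel and cokernel.
\end{proof}

\begin{proposition}\label{prop:Kempf}
If $\gamma\in Q^+\setminus\{0\}$ is antidominant, then $H_*(K)_{-\gamma}=0$ for every $K$ and $z$.
\end{proposition}
\begin{proof}
Let $\eta\in Q$, and write $\eta_j=\langle\eta,h_j\rangle$. Call $b\to\tilde f_jb$ an $\eta$-arrow if $\varphi_j(b)+\eta_j>0$. Call a left ideal $J$ of $\ff_\BA$ $\eta$-saturated if it is spanned by a subset of $\bB$ which contains both or neither of the ends of each $\eta$-arrow. This property is preserved by sums and intersections. Call an $\BA$-free graded $\ff_\BA$-module $Z$ $\eta$-acyclic if $H_*(K\otimes Z)_{-\eta}=0$. By (B2), an arrow $b\to\tilde f_jb$ has exactly one end in $\CI_i^1$ only if $j=i$ and $\varphi_i(b)=0$. Hence
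\begin{equation}\label{eq:sat}
\text{$\CI_i^1$ is $\eta$-saturated if $\eta_i\leqq0$.}
\end{equation}

We claim that for $\eta\ne0$ every $\eta$-saturated $J$ is $\eta$-acyclic. The proposition follows by applying this, with $\eta=\gamma$, to $\ff_\BA$ and to the augmentation ideal $\sum_i\CI_i^1$. The claim is trivial for $\eta\notin Q^+$, so we use induction on $\Ht\eta$.

(a) \emph{If $k\geqq\max(1,\eta_i)$, then $J\cap\CI_i^k$ is $\eta$-acyclic.}
Only finitely many of the quotients $Z_k=(J\cap\CI_i^k)/(J\cap\CI_i^{k+1})$ matter in weight $-\eta$, so it suffices to treat each of them. By (B1), right multiplication by $f_i^{(k)}$ identifies $J'/\CI_i^1$ with $Z_k$. Here $J'$ is the left ideal spanned by $\CI_i^1$ and the $b_0$ with $\varepsilon_i^*(b_0)=0$ and $\tilde f_i^{*k}b_0\in J$.

Put $\eta'=\eta-k\alpha_i$. Then $\eta'_i\leqq-k$, so $\eta'\ne0$ and $\CI_i^1$ is $\eta'$-saturated. Let $b_0\to\tilde f_jb_0$ be an $\eta'$-arrow with $\varepsilon_i^*(b_0)=0$. If $j=i$, then $\varphi_i(b_0)>k$. So in all cases (B2) shows that $\tilde f_i^{*k}$ carries this arrow to an $\eta$-arrow. Thus $J'$ is $\eta'$-saturated. By induction $J'/\CI_i^1$ is $\eta'$-acyclic, which means that $Z_k$ is $\eta$-acyclic.

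(b) \emph{If $n=\eta_i>0$, then $Z=J/(J\cap\CI_i^n)$ is $\eta$-acyclic.}
Put $\lambda=\eta-\rho$, and regard $Z$ as a subspace of the quotient $\ff/\ff f_i^n$ of $M(\lambda)$. This quotient is integrable for $e_i,f_i$. If $\varepsilon_i^*(b)<n$, then (B2) gives $\varphi_i(b)\geqq1-n$, with equality exactly when $\varepsilon_i^*(\tilde f_ib)=n$. Hence the set $\{\varepsilon_i^*<n\}$ is a disjoint union of strings
\[
b\to\tilde f_ib\to\dots\to\tilde f_i^mb,\qquad\varepsilon_i(b)=0,\quad m=\langle\lambda-|b|,h_i\rangle,
\]
all of whose arrows are $\eta$-arrows. It follows that the character of $Z$ is $s_i$-invariant.

For a weight $\mu$ with $m=\langle\mu,h_i\rangle\geqq0$, the injective map $f_i^m:\BF Z_\mu\to\BF Z_{s_i\mu}$ is therefore bijective. By the Lefschetz decomposition, $\BF Z$ is spanned by vectors $f_i^sy$, where $y\in\BF Z_\mu$ for such a $\mu$ and $f_i^{m+1}y=0$. These $y$ are killed by $e_i$, so $\BF Z$ is stable under $e_i$. Since $Z=\BF Z\cap(\ff_\BA/\CI_i^n)$, it is stable under all $e_i^{(s)}$. Thus $K\otimes Z\in\CY_i$, and Lemma \ref{lem:rank1} applies to the weight $\lambda-\eta=-\rho$.

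If some $\eta_i$ is positive, then (a) and (b) prove the claim. Suppose that $\eta$ is antidominant. The free module $\ff_\BA$ is $\eta$-acyclic, so we may assume $J\subset\sum_i\CI_i^1$. Number the elements of $I$ and put $J_j=J\cap\sum_{i\leqq j}\CI_i^1$. These ideals are $\eta$-saturated by \eqref{eq:sat}, and
\[
J_j/J_{j-1}\cong(J\cap\CI_j^1)/(J_{j-1}\cap\CI_j^1)
\]
is $\eta$-acyclic by (a). Hence so is $J$.
\end{proof}

\section{The determinant of the Drinfeld pairing}

From now on $\zeta\ne\pm1$ is a complex root of unity, and $\ell$ is the order of $\zeta^2$. Let $\pi\in\BQ[q]$ be the minimal polynomial of $\zeta$, let $\CA=\BQ[q]_{(\pi)}$, and let $\nu$ be the $\pi$-adic valuation of $\BF$. The residue field is $\BQ(\zeta)$, and $\nu(1-q^n)\leqq1$ for $n\ne0$. Let $\delta_\gamma$ be the determinant of the Drinfeld pairing on the canonical basis of $\ff_\gamma$, and put
\[
\Phi=\sum_{\gamma\in Q^+}\nu(\delta_\gamma)e(-\gamma).
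\]

\begin{proposition}\label{prop:det}
If $\gamma\in Q^+\setminus\{0\}$ is antidominant, then
\[
(D^2\Phi)_\gamma=-\sum_{\beta+n\alpha=\gamma}D_\beta\,m_\alpha\,\nu(1-q^{2\kappa(\gamma)/n}),
\]
where the sum is over $\alpha\in\Delta^+$, $n\geqq1$ and $\beta\in Q^+$ with $D_\beta\ne0$.
\end{proposition}
\begin{proof}
For a $U$-module $M$ with finite-dimensional weight spaces and weights in $-Q^+$, let $\CB(M)$ be the part of weight $-\gamma$ of the bar complex $(\ff_+^{\otimes j}\otimes M)_{j\geqq0}$. It is finite-dimensional, and it is exact as a functor of $M$.

Consider the modules $M$ all of whose simple subquotients have the form $L(-\beta)$ with $\kappa(\beta)=0$. By the quantum Casimir operator \cite[Section 6.1]{Lus}, they include $M(-\beta)$ whenever $\beta\in Q^+$ and $\kappa(\beta)=0$. For such $\beta$ we have $\beta\ne\gamma$, so $\CB(M(-\beta))$ is acyclic, even over $\BA$. By descending induction on $\beta$ the complex $\CB(L(-\beta))$ is acyclic. Hence $\CB(M)$ and $\CB(M^\vee)$ are acyclic for all $M$ in this class.

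A weight basis of $M$, together with $\bB$, gives a basis of $\CB(M)$. Let $\tor(M)\in\BF^\times/\{\pm1\}$ be the torsion, that is, the determinant, of this based acyclic complex. We have $\sum_j(-1)^j\ch\ff_+^{\otimes j}=D$. So for an isomorphism $\phi:M\to M'$ of based $\ff$-modules
\begin{equation}\label{eq:tor}
\tor(M')=\tor(M)\prod_\beta\det(\phi|M_{\beta-\gamma})^{D_\beta}.
\end{equation}
Use dual bases in $M$ and $M^\vee$, and put $\vartheta(M)=\nu(\tor(M)\tor(M^\vee))$. By \eqref{eq:tor} this does not depend on the basis. It is additive in short exact sequences, so it is a linear function of the coefficients of $\ch M$ in the weights $\geqq-\gamma$. For the trivial module it is zero, because by Proposition \ref{prop:Kempf} the complex is acyclic over $\CA$. The denominator identity now gives
\begin{equation}\label{eq:sum}
\sum_\beta D_\beta\,\vartheta(M(-\beta))=0.
\end{equation}

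Fix $\beta$ with $D_\beta\ne0$, and put $\eta=\gamma-\beta$. Place $1\in\nabla_t$ in weight $-\beta$, and give $\nabla_t$ the basis dual to $\bB$. For generic $t$ the map $\psi_t:M(-\beta)\to\nabla_t$ is an isomorphism. By \eqref{eq:Shap} and \eqref{eq:tor},
\[
\tor(\nabla_t)=\tor(M(-\beta))\prod_{\beta'}\delta_{\eta-\beta'}^{D_{\beta'}}
\prod_{n\alpha=\eta}\bigl(1-t^\alpha q^{n(\alpha,\alpha)-2(\rho,\alpha)}\bigr)^{m_\alpha},
\]
and $\tor(M(-\beta))$ is a unit of $\BA$. The left side is a regular function of $t$ wherever $\CB(\nabla_t)$ is acyclic. So the formula holds at $t_i=q^{2(\beta,\alpha_i)}$, where $\nabla_t$ is $M(-\beta)^\vee$ with its basis rescaled by powers of $q$. There the exponent of $q$ in the last factor is the integer
\[
2(\beta,\alpha)+n(\alpha,\alpha)-2(\rho,\alpha)=2(\kappa(\gamma)-\kappa(\beta))/n=2\kappa(\gamma)/n.
\]
Hence $\vartheta(M(-\beta))=(D\Phi)_\eta+\sum_{n\alpha=\eta}m_\alpha\nu(1-q^{2\kappa(\gamma)/n})$. Substitution in \eqref{eq:sum} completes the proof.
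\end{proof}

\section{The denominator}

In the rest of the paper $(a_{ij})$ is indecomposable and of indefinite type. By \cite[Theorem 4.3]{Kac} we have $Q^+\cap P^+=\{0\}$, and the open cone
\[
\CC=\Bigl\{\xi\in\sum_i\BR_{>0}\alpha_i\;\Big|\;\langle\xi,h_i\rangle<0\ \text{for all }i\Bigr\}
\]
is not empty.

Identify $\BC^I$ with $\Hom(Q,\BC)$ by $u_i=\langle\alpha_i,u\rangle$. Then $W$ acts on $\BR^I$, and each $h_i$ defines an element of $\BR^I$. Put $\one=(1,\dots,1)$ and $\ii=\sqrt{-1}$. For a series $F$ put $F(u)=\sum F_\gamma e^{-\langle\gamma,u\rangle}$. We also view $F$ as a power series in $y_i=e(-\alpha_i)$. By the polydisc of $u\in\BR^I$ we mean $\{y\mid|y_i|\leqq e^{-u_i}\}$. Set
\[
R=\sum_{\alpha\in\Delta^+}m_\alpha e(-\alpha),\qquad\Omega=\{u\in\BR_{>0}^I\mid R(u)<\infty\}.
\]
The set $\Omega$ is convex and non-empty, and it is the set of $u\in\BR_{>0}^I$ at which $D^{-1}$ converges. The series $D$ itself converges on all of $\BR^I_{>0}$. For $\xi\in\CC$ the function $\langle\xi,\cdot\rangle$ attains its minimum on the closure $\overline\Omega$. We call a point where it does so a critical point for $\xi$.

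\begin{proposition}\label{prop:zero}
Let $x$ be a critical point for $\xi\in\CC$.
\begin{itemize}
\item[(i)] We have $x\in\BR^I_{>0}$ and $D(x)=0$. The differential of $D$ at $x$ is a positive multiple of $\xi$, and $\Omega=\{D>0\}$ near $x$.
\item[(ii)] We have $R(x)=\infty$, but the roots whose support is not all of $I$ contribute a finite sum.
\item[(iii)] We have $D(x+\ii\theta)\ne0$ for $\theta\in\BR^I\setminus2\pi\BZ^I$.
\end{itemize}
\end{proposition}
\begin{proof}
Put $J=\{i\mid x_i=0\}$.

(a) \emph{$J$ is of finite type.}
Let $\beta$ be a positive root with $(\beta,\beta)<0$. Then $\bigoplus_{k\geqq1}\Gg_{k\beta}$ is a free Lie algebra \cite[Corollary 11.12]{Kac}, which is non-zero in every degree. So the $m_{k\beta}$ are unbounded. Also $\wp(k\beta)\geqq m_\beta^k$, whence $m_\beta\leqq e^{\langle\beta,x\rangle}$. These two facts exclude an indefinite component of $J$.

Suppose that $J$ has an affine component with null root $\delta$, and let $i$ be a vertex outside it and adjacent to it. The Heisenberg subalgebra of this component generates from $\Gg_{\alpha_i}$ a Fock module of non-zero level. So the multiplicities of $\beta=\alpha_i+k\delta$ are unbounded. But $\langle\beta,x\rangle=x_i$, and $(\beta,\beta)<0$ for large $k$. This is a contradiction.

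(b) \emph{Removing the roots of $J$.}
Let $\Delta_J^+$ be the finite set of positive roots supported in $J$, and put $\Delta'=\Delta^+\setminus\Delta_J^+$. Define $D'$ and $R'$ like $D$ and $R$, using only $\Delta'$. Every root in $\Delta'$ is a sum of roots whose coefficients outside $J$ add up to $1$. There are finitely many of the latter. Let $X\subset\BR^I$ be the open cone on which they are all positive. It contains $x$ and $\BR^I_{>0}$.

The coefficients of $D'=D\prod_{\alpha\in\Delta_J^+}(1-e(-\alpha))^{-1}$ grow at most polynomially. So $D'$ converges absolutely on $X$, and it is invariant under the Weyl group $W_J$ of $J$. Put $\Omega'=\{u\in X\mid R'(u)<\infty\}$. A point of $X$ lies in $\Omega'$ if and only if $D'$ has no zero on its polydisc. So $\Omega'$ is open and convex. It is stable under adding $\BR_{\geqq0}^I$, and $\Omega'\cap\BR^I_{>0}=\Omega$. Since $R'\leqq-\log D'$ on $\Omega'$, the function $D'$ vanishes on $X\cap\partial\Omega'$.

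We have $x\notin\Omega'$, since otherwise we could decrease a coordinate outside $J$ and stay in $\overline\Omega$. Hence $D'(x)=0$ and $R'(x)=\infty$. As $D'$ is analytic at $x$,
\begin{equation}\label{eq:log}
R'(x+\tau\one)=O(\log(1/\tau))\qquad(\tau\downarrow0).
\end{equation}

(c) \emph{The roots in $\Delta'$ with a given support $I'\ne I$ contribute a finite sum to $R'(x)$.}
Suppose not, and choose $i\notin I'$ adjacent to $I'$. These roots satisfy $\langle\alpha,h_i\rangle<0$, so $m_{\alpha+\alpha_i}\geqq m_\alpha$. Let $Q'$ be the root lattice of $I'$. Then the part $G$ of $R'$ in degrees $\alpha_i+Q'$ diverges at $x$. Now $-G$ is the part of $D'$ in degrees $\alpha_i+Q'$ divided by its part in degrees $Q'$. So $G(x+\tau\one)$ is meromorphic at $\tau=0$, and it must have a pole. This contradicts \eqref{eq:log}.

It follows that, for $I'\ne I$, the series $D'$ has no zero on the part of the polydisc of $x$ where $y_j=0$ for $j\notin I'$. Enlarging this compact set slightly, we obtain
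\begin{equation}\label{eq:proper}
\text{a point $u\in\Omega'$ with $u_j<x_j$ for all $j\in I'$.}
\end{equation}

(d) \emph{The leading form of $D'$ at $x$.}
Let $\Pi(v)$, of degree $m\geqq1$, be the lowest homogeneous term in the Taylor expansion of $D'(x+v)$. It is the limit of $\epsilon^{-m}D'(x+\epsilon v)$. By Hurwitz's theorem it has no zero on the open convex cone $\Gamma=\BR_{>0}(\Omega'-x)$, which contains $\BR^I_{>0}$. In particular $\Pi(\one)>0$.

We show that $\Pi$ is a product of linear forms (compare \cite{SS}). Let $\partial$ denote differentiation along $\one$. The series $-\log D'$ has non-negative coefficients. So $v\mapsto\epsilon(\partial\log D')(x+\epsilon v)$ is, on $\BR^I_{>0}$, the Laplace transform of a positive measure on $\sum\BR_{\geqq0}\alpha_i$. By the continuity theorem, the same holds for its limit $\partial\log\Pi$. This limit is homogeneous of degree $-1$. Hence there is a finite positive measure $\sigma$ on the simplex $\{\eta\geqq0,\ \Ht\eta=1\}$ such that
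\[
\frac{d}{d\tau}\log\Pi(v+\tau\one)=\int\frac{d\sigma(\eta)}{\tau+\langle\eta,v\rangle}\qquad(v\in\BR^I_{>0},\ \tau\geqq0).
\]
The left side is the logarithmic derivative of a polynomial of degree $m$ in $\tau$. By uniqueness of the Stieltjes transform, the image of $\sigma$ under each $\langle\cdot,v\rangle$ is a sum of $m$ unit masses. Letting $v$ run through a basis shows that $\sigma$ has finite support. Taking $v$ generic then shows that $\sigma$ is itself a sum of $m$ unit masses. Therefore
\[
\Pi(v)=\Pi(\one)\prod_{k=1}^m\langle\eta_k,v\rangle,\qquad\eta_k\in\sum\BR_{\geqq0}\alpha_i.
\]

Each $\eta_k$ is positive on $\Gamma$. By \eqref{eq:proper} all its coefficients are therefore positive. Rescale the $\eta_k$ so that their coefficients outside $J$ add up to $1$. Since $\Pi$ is $W_J$-invariant, $W_J$ then permutes the $\eta_k$.

Let $Y\subset\BR^I$ be the set where the imaginary roots contribute a finite sum to $R$. It is convex and $W$-invariant, and $\Omega'=Y\cap X$. For $i\notin J$ the point $s_ix=x-x_ih_i$ lies in $\overline Y$, so $x-\epsilon h_i$ lies in $\overline{\Omega'}$ for small $\epsilon>0$. Hence $\langle\eta_k,h_i\rangle\leqq0$ for all $k$ and all $i\notin J$. So each $\eta_k$ has an antidominant $W_J$-conjugate $w\eta_k$. This conjugate is not annihilated by all $h_i$, because $\Gg$ is not affine. Since all coefficients of $w\eta_l$ are positive, we conclude that
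\begin{equation}\label{eq:neg}
(\eta_k,\eta_l)<0\qquad\text{for all }k,l.
\end{equation}

(e) \emph{Proof of {\rm(i)} and {\rm(ii)}.}
Put $\square=\sum(\alpha_i,\alpha_j)\partial_i\partial_j$. Since $D$ is supported on $\kappa=0$, we have $\square D=-2\sum d_i\partial_iD$. So $\square$ annihilates the leading form $\Pi\prod_{\alpha\in\Delta_J^+}\alpha$ of $D$ at $x$. It also annihilates $\prod_{\alpha\in\Delta_J^+}\alpha$, the $W_J$-skew polynomial of least degree. Apply the Leibniz rule and pair $\eta_k$ with $s_\alpha\eta_k$. This gives the following identity of functions on $\BR^I_{>0}$:
\[
0=\sum_{k\ne l}\frac{(\eta_k,\eta_l)}{\eta_k\,\eta_l}+2\sum_{k,\alpha}\frac{(\eta_k,\alpha)}{\eta_k\,\alpha}
=\sum_{k\ne l}\frac{(\eta_k,\eta_l)}{\eta_k\,\eta_l}-\sum_{k,\alpha}\frac{2(\eta_k,\alpha)^2}{(\alpha,\alpha)\,\eta_k\cdot s_\alpha\eta_k}.
\]
By \eqref{eq:neg} this forces $m=1$ and $(\eta_1,\alpha_j)=0$ for $j\in J$.

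In a small ball around $x$ the set $\{D'>0\}$ is now connected, and $\Omega'$ is open and closed in it. So the two sets agree there. The minimality of $x$ gives $\xi=a\eta_1+\beta$ with $a\geqq0$ and $\beta\in\sum_{j\in J}\BR_{\geqq0}\alpha_j$. Then $(\xi,\beta)=(\beta,\beta)\geqq0$, and $\xi\in\CC$ forces $\beta=0$. Hence $(\xi,\alpha_j)=0$ for $j\in J$, so $J$ is empty. Thus $D'=D$, and (i) and (ii) are proved.

(f) \emph{Proof of {\rm(iii)}.}
Suppose $D(x+\ii\theta)=0$. Since the zero at $x$ is simple, $\log|D(x+\tau\one+\ii\theta)/D(x+\tau\one)|$ is bounded above as $\tau\downarrow0$. Expanding the logarithm, we obtain
\[
\sum_{\alpha\in\Delta^+}m_\alpha e^{-\langle\alpha,x\rangle}|1-e^{\ii\langle\alpha,\theta\rangle}|^2<\infty.
\]
Fix $j\in I$. If $\langle\alpha,h_j\rangle<0$, then $m_{\alpha+\alpha_j}\geqq m_\alpha$. Comparing the terms for $\alpha$ and $\alpha+\alpha_j$ gives
\[
\sum_{\langle\alpha,h_j\rangle<0}m_\alpha e^{-\langle\alpha,x\rangle}|1-e^{\ii\theta_j}|^2<\infty.
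\]
The remaining roots contribute at most $R(x-\epsilon h_j)$ to $R(x)$, and this is finite for small $\epsilon>0$ by (i). Since $R(x)=\infty$, we get $e^{\ii\theta_j}=1$.
\end{proof}

\begin{proposition}\label{prop:LLT}
Let $\CC'$ be a closed cone contained in $\CC\cup\{0\}$. For $\gamma\in\CC'\cap Q$ of height $n>0$ let $x$ be a critical point for $\gamma$. These points lie in a compact set of critical points. As $n\to\infty$,
\[
\wp(\gamma)\asymp n^{-(|I|-1)/2}e^{\langle\gamma,x\rangle}.
\]
If a series $F$ is holomorphic and bounded by $c_0$ on the polydisc of $x-\epsilon\one$, then
\[
(FD^{-1})_\gamma=\wp(\gamma)\bigl(F(x)+O(n^{-1/2})\bigr).
\]
The implied constants depend only on $\CC'$, $\epsilon>0$ and $c_0$.
\end{proposition}
\begin{proof}
The critical points for the elements of height $1$ in $\CC'$ form a closed and bounded set. All the data below depend continuously on $x$ in this set, so the estimates are uniform.

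Put $\xi=\gamma/n$. Fix $i_0\in I$, and let $T\subset(\BR/2\pi\BZ)^I$ be the subtorus $\theta_{i_0}=0$. The function
\[
\phi_n^F(\theta)=\sum_{\Ht\beta=n}(FD^{-1})_\beta\,e^{-\langle\beta,x+\ii\theta\rangle}
\]
is the coefficient of $t^n$ in $(F/D)(x+\ii\theta-(\log t)\one)$. By Proposition \ref{prop:zero}, for $|t|\leqq1$ and $\theta\in T$ the denominator vanishes only at $(t,\theta)=(1,0)$, where it has a simple zero in $t$.

Define an analytic function $\Lambda$ near $0$ by $D(x+\ii\theta+\Lambda(\theta)\one)=0$ and $\Lambda(0)=0$. Then $\operatorname{Re}\Lambda(\theta)<0$ for small $\theta\in T\setminus\{0\}$, and
\[
\Lambda(\theta)=-\ii\langle\xi,\theta\rangle-\tfrac12H(\theta)+O(|\theta|^3)
\]
with a real quadratic form $H$. Move the contour of Cauchy's integral slightly beyond $|t|=1$. For $\theta$ in a small complex neighbourhood of $0$ we get
\[
\phi_n^F(\theta)=a(\theta)F(x+\ii\theta+\Lambda(\theta)\one)e^{n\Lambda(\theta)}+O(e^{-\epsilon'n}),
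\]
where $\epsilon'>0$, and $a$ is analytic and independent of $F$, with $a(0)>0$. On the rest of $T$ the function $\phi_n^F$ is exponentially small.

The form $H$ is positive definite on the tangent space of $T$. Indeed, $\phi_n^1/\phi_n^1(0)$ is the characteristic function of a probability distribution on $\{\Ht\beta=n\}$, under which $\langle\beta,\theta\rangle$ has variance $nH(\theta)+O(1)$. So $H\geqq0$. If $H(\theta)=0$ with $\theta\ne0$, this variance is bounded. Then $|\phi_n^1(s\theta)|\geqq\phi_n^1(0)/2$ for some small $s>0$ and all $n$, which contradicts $\operatorname{Re}\Lambda(s\theta)<0$.

Fourier inversion on $T$ and Laplace's method now give
\[
(FD^{-1})_\gamma\,e^{-\langle\gamma,x\rangle}=\frac{a(0)}{(2\pi n)^{(|I|-1)/2}\sqrt{\det H}}\bigl(F(x)+O(n^{-1/2})\bigr).
\]
The case $F=1$ is the first assertion, and the second follows by division.
\end{proof}

\section{The modified algebra}

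Let $\CL$ be the $\CA$-span of $\ff_\BA$, and let $\CL^*\subset\ff$ be its dual lattice under the Drinfeld pairing. Both are stable under the product and under $r$. In general neither contains the other. Let $C$ be the smallest $\CA$-subalgebra of $\ff$ which is stable under all the operators $\ad_{i,c}^{(n)}$. It is graded, and it contains $g_i=\ad_{i,-1}1$.

\begin{lemma}\label{lem:C}
\begin{itemize}
\item[(i)] We have $C\subset\CL\cap\CL^*$ and $r(C)\subset C\otimes C$.
\item[(ii)] For every $\lambda\in P$ the subspace $C$ of $M(\lambda)^\vee$ is stable under all $e_i^{(n)}$ and $f_i^{(n)}$.
\item[(iii)] $C_+\CL$ is a two-sided ideal of $\CL$.
\item[(iv)] If $\Ht\gamma=n>0$, then $\pi^n\CL_\gamma\subset C$ and $\pi^{n-1}\CL^*_\gamma\subset C$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The operators $\ad_{i,c}^{(n)}$ preserve $\CL$ by \eqref{eq:ad}. They preserve $\CL^*$ by \eqref{eq:dual}, because $\CL^*$ is the dual of the lattice $\CL v_\lambda$ in $M(\lambda)$. The set of $a$ with $r(a)\in C\otimes C$ is a subalgebra, and it is stable under these operators by \eqref{eq:rad}.

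(ii) This follows from (i) and \eqref{eq:dual}.

(iii) For $a\in C_+$, formula \eqref{eq:ad} and induction on $n$ give $f_i^{(n)}a\in C_+\CL$.

(iv) Up to a unit of $\BA$, $f_i^{(k)}$ equals $g_i^k/\prod_{s=1}^k(1-q_i^{2s})$. This gives the first inclusion. We prove the second by induction on $n$, starting from $\CL^*_{\alpha_i}=\CA g_i$. Let $n\geqq2$. By induction, $\pi^{n-2}$ maps the part of degree $\gamma$ of $(\CL^*_+)^2$ into $C$.

Suppose that $\kappa(\gamma)\ne0$. The antipode preserves $\CL^*$ and $(\CL_+^*)^2$, and it acts as $-1$ on $\CL_+^*/(\CL_+^*)^2$. By \eqref{eq:S2} we get $(1-q^{2\kappa(\gamma)})\CL_\gamma^*\subset(\CL_+^*)^2$, and the inclusion follows.

Suppose that $\kappa(\gamma)=0$. Then $\langle\gamma,h_i\rangle>0$ for some $i$. Put $\CN=\{a\in\CL^*\mid(a,\ff f_i)=0\}$. We have $\CL^*=\sum_k\CN g_i^k$. To see this, let $r_k$ be the transpose of right multiplication by $f_i^{(k)}$. Given $0\ne a\in\CL^*$, take the largest $k$ with $b=r_ka\ne0$. Then $b\in\CN$, and $r_k(bg_i^k)$ is $b$ times a power of $q$. So subtracting a multiple of $bg_i^k$ from $a$ lowers $k$.

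Now $\CN\subset M(0)^\vee$ is stable under the divided powers, and its reduction modulo $\pi$ is dual to $Y_i(0)$. A vector of weight $-\gamma$ in $Y_i(0)$ which is killed by all $e_i^{(k)}$, $k\geqq1$, is zero, because $\langle-\gamma,h_i\rangle<0$. By Nakayama's lemma, $\CN_\gamma=\sum_{k\geqq1}\ad_{i,0}^{(k)}\CN_{\gamma-k\alpha_i}$. Therefore
\[
\CL^*_\gamma=\CL^*_{\gamma-\alpha_i}g_i+\sum_{k\geqq1}\ad_{i,0}^{(k)}\CL^*_{\gamma-k\alpha_i},
\]
and the induction hypothesis applies.
\end{proof}

Let $B$ be the image of $C$ in $\ff_\zeta^*=\CL^*/\pi\CL^*$, and let $B'$ be its image in $\ff_\zeta=\CL/\pi\CL$. By a twisted bialgebra we mean a connected $Q^+$-graded bialgebra over $\BQ(\zeta)$, with finite-dimensional components, with respect to the rule \eqref{eq:twist} at $q=\zeta$. Then $B\subset\ff^*_\zeta$ and $B'\subset\ff_\zeta$ are twisted subbialgebras. The graded dual of $B$ is a quotient algebra of $\ff_\zeta$. It is our modified algebra, and $(\ch B)^{-1}$ is the modified denominator.

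\begin{lemma}\label{lem:Hopf}
Let $H$ be a twisted bialgebra.
\begin{itemize}
\item[(i)] If $E$ is a graded subbialgebra, then $H$ is a free left $E$-module on any homogeneous lift of a basis of $H/E_+H$.
\item[(ii)] If $\ch H$ converges at $u\in\BR_{>0}^I$, then it has no zero on the polydisc of $u$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) We recall the argument of Milnor and Moore \cite{MM}. Put $\bar H=H/E_+H$. The lift gives a surjection $E\otimes\bar H\to H$. Compose it with the $E$-linear map $H\to H\otimes\bar H$ induced by $r$. The composite sends $a\otimes y$ to $a\otimes y$ plus terms whose second factor has smaller degree than $y$. So it is injective.

(ii) Replacing $H$ by $\bigoplus_kH_+^k/H_+^{k+1}$, we may assume that it is generated by homogeneous primitive elements. Let $H'$ be generated by finitely many of them. By Kharchenko's PBW theorem \cite{Kh}, $\ch H'$ is a product of factors $\sum_{0\leqq k<n_j}e(-k\beta_j)$, with $\beta_j\in Q^+\setminus\{0\}$ and $2\leqq n_j\leqq\infty$.

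Put $t_j=e^{-\langle\beta_j,u\rangle}$. Then $\sum t_j\leqq\ch H(u)$ and $t_j\leqq\max_ie^{-u_i}<1$. On the polydisc of $u$ we have $|\ch H'|\geqq\prod_j(1-t_j)/(1+t_j)$. This has a positive lower bound independent of $H'$. Now let $H'$ exhaust $H$.
\end{proof}

Fix a critical point $x$ for some $\xi\in\CC$. For a series $F$ put
\[
F[\tau]=F(x+\tau\one),\qquad F^\bullet=\sum\Ht(\gamma)F_\gamma e(-\gamma),
\]
so that $F^\bullet[\tau]=-\frac d{d\tau}F[\tau]$. We say that $F$ is overconvergent if it converges absolutely at $x-\epsilon\one$ for some $\epsilon>0$. All limits below are for $\tau\downarrow0$. By Proposition \ref{prop:zero}, $D[\tau]\sim a\tau$ with $a>0$.

\begin{lemma}\label{lem:gap}
Let $H$ be a graded quotient algebra of $\ff_\zeta$. If $\tau\ch H[\tau]\to0$, then $\ch H$ is overconvergent.
\end{lemma}
\begin{proof}
For $n\geqq1$ let $X_n$ be the sum of the spaces $H_\beta f_i^{(k)}$ with $\Ht\beta<n\leqq\Ht\beta+k$. Each $\ch X_n$ is overconvergent, and
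\[
\sum_{n\geqq1}\ch X_n[0]\,e^{-n\tau}\leqq\ch H[\tau]\sum_{i,k}ke^{-kx_i}=o(1/\tau).
\]
Hence $\ch X_n[0]<1$ for some $n$, and then $\ch X_n[-\epsilon]<1$ for some $\epsilon>0$. Every monomial in the $f_i^{(k)}$ is a product of elements of $X_n$ followed by an element of height less than $n$. So $\ch H[-\epsilon]$ is bounded by a convergent geometric series.
\end{proof}

\begin{proposition}\label{prop:gap}
The series $\ch B$ is overconvergent.
\end{proposition}
\begin{proof}
Put $G=\ch(\ff^*_\zeta/B_+\ff_\zeta^*)$ and $G'=\ch(\ff_\zeta/B'_+\ff_\zeta)$. By Lemma \ref{lem:Hopf} (i),
\begin{equation}\label{eq:fact}
D^{-1}=G\ch B=G'\ch B'.
\end{equation}
By the same lemma and Nakayama's lemma, $\CL^*$ has a homogeneous $\CA$-basis $\{c_sy_t\}$. Here the $c_s\in C$ lift a basis of $B$, and the degrees of the $y_t\in\CL^*$ are counted by $G$. By Lemma \ref{lem:C} (iv) we have $\pi^{\Ht|y_t|}c_sy_t\in C$. So the lengths of the $\CL^*_\gamma/C_\gamma$ are bounded by the coefficients of $G^\bullet\ch B$. In the same way, those of the $\CL_\gamma/C_\gamma$ are bounded by the coefficients of $G'^\bullet\ch B'$. We have
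\[
\nu(\delta_\gamma)=\length(\CL_\gamma^*/C_\gamma)-\length(\CL_\gamma/C_\gamma).
\]
It follows that $|\Phi_\gamma|\leqq\Ht(\gamma)\wp(\gamma)$, so that $\Phi$ converges absolutely on $\Omega$, and that
\begin{equation}\label{eq:bounds}
-D^{-1}G'^\bullet\leqq\Phi\leqq D^{-1}G^\bullet.
\end{equation}

(a) \emph{$G'$ is overconvergent.}
Since the $d_i$ have no common divisor, some $\zeta^{2d_j}$ has order $\ell_j>1$. Then $f_j\in B'$. By Lemma \ref{lem:C} (iii), $G'$ is the character of a quotient algebra of $\ff_\zeta$ in which $f_j=0$. The relation $f_jf_j^{(k-1)}=[k]_{q_j}f_j^{(k)}$ shows that $f_j^{(k)}=0$ in this quotient unless $\ell_j$ divides $k$. So $G'(u+\ii\theta)=G'(u)$, where $\theta_j=2\pi/\ell_j$ and the other coordinates of $\theta$ are zero.

Suppose that $\ch B'(x)<\infty$. Then $G'[\tau]\to\infty$ by \eqref{eq:fact}, and $\ch B'(x+\ii\theta)\ne0$ by Lemma \ref{lem:Hopf} (ii). Hence $D^{-1}(x+\ii\theta+\tau\one)\to\infty$, contrary to Proposition \ref{prop:zero} (iii). Therefore $\ch B'[\tau]\to\infty$. By \eqref{eq:fact} we get $\tau G'[\tau]\to0$, and Lemma \ref{lem:gap} applies.

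(b) \emph{We have $(D^2\Phi)[\tau]=g(\tau)-c_1D[\tau]R[\tau]$, where $c_1>0$ and $g$ is holomorphic at $0$.}
Let $\chi(\gamma)$ be $1$ if $\ell$ divides $\kappa(\gamma)$, and $0$ otherwise. This is a function on $Q/\ell Q$. Expand it as $\sum_\omega c_\omega\omega$, where $\omega$ runs through the characters of $Q/\ell Q$. The coefficient $c_1$ of the trivial character is the mean of $\chi$, and it is positive because $\chi(0)=1$. Write $F^\omega=\sum\omega(\gamma)F_\gamma e(-\gamma)$, and put
\[
E=D^2\Phi+\sum_\omega c_\omega(DR)^\omega.
\]
This series converges absolutely on $\Omega$. We claim that it is overconvergent.

The series $R_2=\sum_{n\geqq2}\sum_\alpha m_\alpha e(-n\alpha)$ is overconvergent, since $2x$ lies in the open set $\Omega$. In an antidominant degree $\gamma\ne0$, the sum over $\omega$ cancels the terms with $n=1$ in Proposition \ref{prop:det}. So $|E_\gamma|\leqq\sum_\beta|D_\beta|(R_2)_{\gamma-\beta}$, and the antidominant part of $E$ is overconvergent. For each $i$, Proposition \ref{prop:zero} (i) gives $\epsilon,\epsilon'>0$ with $x-\epsilon h_i-\epsilon'\one\in\Omega$. Hence the part of $E$ with $\langle\gamma,h_i\rangle>0$ converges absolutely at $x-\epsilon'\one$. This proves the claim.

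The series $R+\log D$ is dominated by $R_2$, so it is overconvergent. By Proposition \ref{prop:zero} (iii), $(DR)^\omega[\tau]$ therefore extends holomorphically to $\tau=0$ for $\omega\ne1$. This proves (b). It also shows that $R[\tau]=\log(1/\tau)+O(1)$.

(c) By (a) and \eqref{eq:bounds} we have $(D^2\Phi)[\tau]\geqq-O(\tau)$. By (b),
\[
g(\tau)\geqq c_1a\,\tau\log(1/\tau)-O(\tau).
\]
For a function holomorphic at $0$ this is possible only if $g(0)>0$. Hence $\Phi[\tau]\sim g(0)(a\tau)^{-2}$. The upper bound in \eqref{eq:bounds} now shows that $G^\bullet[\tau]\geqq c'/\tau$ for some $c'>0$ and all small $\tau$. Integrating, we get $G[\tau]\to\infty$. By \eqref{eq:fact}, $\tau\ch B[\tau]\to0$. It remains to apply Lemma \ref{lem:gap} to the graded dual of $B$.
\end{proof}

\section{Main results}

By Lemma \ref{lem:C} (ii), $B$ is a submodule of $M_\zeta(\lambda)^\vee$ for every $\lambda\in P$. We denote this $U_\zeta$-module by $B(\lambda)$. Its character is $e(\lambda)\ch B$, and it has $L_\zeta(\lambda)$ as a composition factor of multiplicity one. For $\mu\in P$ put
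\[
T_\mu=\sum_{\eta\in Q^+}[B(\mu+\eta):L_\zeta(\mu)]\,e(-\eta).
\]
A composition multiplicity is at most the corresponding weight multiplicity, so
\begin{equation}\label{eq:T}
1\leqq T_\mu\leqq\ch B.
\end{equation}

\begin{proposition}\label{prop:asym}
Let $\CC'$ be a closed cone contained in $\CC\cup\{0\}$. Let $\lambda\in P^+\setminus P^0$, let $\gamma\in\CC'\cap Q$ have height $n>0$, and let $x$ be a critical point for $\gamma$. Put $\mu=\lambda-\gamma$. As $n\to\infty$ we have $\dim V_\zeta(\lambda)_\mu\asymp\wp(\gamma)$ and
\[
\frac{[V_\zeta(\lambda):L_\zeta(\mu)]}{\dim V_\zeta(\lambda)_\mu}=\frac{T_\mu(x)}{\ch B(x)}+O(n^{-1/2}),
\]
uniformly in $\lambda$ and $\gamma$.
\end{proposition}
\begin{proof}
The points $x$ lie in a compact set of critical points. By Proposition \ref{prop:gap} and Lemma \ref{lem:Hopf} (ii), there is an $\epsilon>0$ such that $x-\epsilon\one\in\BR^I_{>0}$ and both $\ch B$ and $(\ch B)^{-1}$ are holomorphic and uniformly bounded on the polydiscs of the $x-\epsilon\one$. The same holds for all $T_\mu$ by \eqref{eq:T}. It also holds for all $N_\lambda$, whose coefficients lie in $\{0,\pm1\}$.

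Put $A=N_\lambda D^{-1}(\ch B)^{-1}$. By \eqref{eq:WK} we have $\ch V_\zeta(\lambda)=\sum_\beta A_\beta\ch B(\lambda-\beta)$. Taking the coefficient of $\ch L_\zeta(\mu)$ gives $[V_\zeta(\lambda):L_\zeta(\mu)]=(AT_\mu)_\gamma$. Proposition \ref{prop:LLT} now yields
\begin{align*}
[V_\zeta(\lambda):L_\zeta(\mu)]&=\wp(\gamma)\Bigl(N_\lambda(x)\frac{T_\mu(x)}{\ch B(x)}+O(n^{-1/2})\Bigr),\\
\dim V_\zeta(\lambda)_\mu&=\wp(\gamma)\bigl(N_\lambda(x)+O(n^{-1/2})\bigr).
\end{align*}

It remains to bound $N_\lambda(x)$ from below. Choose $i$ with $\langle\lambda,h_i\rangle>0$. Over the negative nilpotent subalgebra of $\Gg$, the simple $\Gg$-module of highest weight $\lambda$ maps onto that of highest weight $\varpi_i$. Hence $N_\lambda D^{-1}\geqq N_{\varpi_i}D^{-1}$, and so $N_\lambda(x)\geqq N_{\varpi_i}(x)$.

If $i$ lies in the support of $\alpha$, then $\Gg_{-\alpha}$ acts injectively on a highest weight vector of weight $\varpi_i$. This follows from the non-degeneracy of the invariant form of $\Gg$. By Proposition \ref{prop:zero} (ii), the series $N_{\varpi_i}D^{-1}$ therefore diverges at $x$. As the zero of $D$ is simple, $N_{\varpi_i}(x)>0$. Compactness makes this bound uniform.
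\end{proof}

We can now state the results. Recall that $\Gg$ is symmetrizable, indecomposable and of indefinite type.

\begin{theorem}\label{thm:main}
Let $K$ be a field and let $z\in K$ be a root of $1$, with $z\ne\pm1$ if $K$ has characteristic $0$. Let $\CC'$ be a closed cone contained in $\CC\cup\{0\}$. There exist $c>0$ and $n_0$ such that for all $\lambda\in P^+\setminus P^0$ and all $\gamma\in\CC'\cap Q$ with $\Ht\gamma\geqq n_0$ we have
\begin{align*}
[V_z(\lambda):L_z(\lambda-\gamma)]&\geqq c\,\dim V_z(\lambda)_{\lambda-\gamma}>0,\\
\dim L_z(\lambda)_{\lambda-\gamma}&\leqq e^{-c\Ht\gamma}\dim V_z(\lambda)_{\lambda-\gamma}.
\end{align*}
In particular, if $x$ is a critical point for $\gamma$, then
\[
[V_z(\lambda):L_z(\lambda-\gamma)]\asymp(\Ht\gamma)^{-(|I|-1)/2}e^{\langle\gamma,x\rangle}.
\]
\end{theorem}
\begin{proof}
By Lemma \ref{lem:red} it suffices to prove the two inequalities for $z=\zeta$. The first follows from Proposition \ref{prop:asym}, since $T_\mu(x)\geqq1$ and $\ch B(x)$ is bounded. For the second, Proposition \ref{prop:gap} and compactness give an $\epsilon>0$ with
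\[
\dim L_\zeta(\lambda)_{\lambda-\gamma}\leqq\dim B_\gamma=O(e^{\langle\gamma,x\rangle-\epsilon\Ht\gamma}).
\]
On the other hand, by Propositions \ref{prop:LLT} and \ref{prop:asym}, the dimension of $V_z(\lambda)_{\lambda-\gamma}$ has the order $(\Ht\gamma)^{-(|I|-1)/2}e^{\langle\gamma,x\rangle}$. This proves the second inequality. The last assertion follows because this dimension is an upper bound for the decomposition number.
\end{proof}

Two simple objects of $\CO_z^{\rm int}$ are said to lie in the same block if they are equivalent under the relation generated by occurring in a common indecomposable object.

\begin{theorem}\label{thm:blocks}
Let $K$ and $z$ be as in Theorem \ref{thm:main}, and let $\lambda,\mu\in P^+$ be distinct. Then $L_z(\lambda)$ and $L_z(\mu)$ lie in the same block of $\CO_z^{\rm int}$ if and only if
\[
\lambda-\mu\in Q\qquad\text{and}\qquad\lambda,\mu\notin P^0.
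\]
In this case $V_z(\lambda)$ and $V_z(\mu)$ have infinitely many composition factors in common.
\end{theorem}
\begin{proof}
Assume the two conditions, and choose $\xi\in\CC\cap Q$. For large $k$, both $k\xi$ and $k\xi+\mu-\lambda$ lie in a fixed closed cone contained in $\CC\cup\{0\}$. By Theorem \ref{thm:main}, $L_z(\lambda-k\xi)$ then occurs in both of the indecomposable modules $V_z(\lambda)$ and $V_z(\mu)$.

Conversely, the weights of an indecomposable module lie in one coset of $Q$. Let $\lambda\in P^0$ and $V\in\CO_z^{\rm int}$. If $V$ had a weight greater than $\lambda$, it would have a maximal such weight, which would be dominant. This contradicts $Q^+\cap P^+=\{0\}$. So no $\lambda+n\alpha_i$ with $n>0$ is a weight of $V$. By $W$-invariance of the weights, neither is $\lambda-n\alpha_i$. Hence $V_\lambda$ is a direct summand of $V$, and $L_z(\lambda)$ is alone in its block.
\end{proof}

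\begin{remark}
The proof of Theorem \ref{thm:main} applies to the Verma modules $M_z(\lambda)$ for all $\lambda\in P$, with $N_\lambda$ replaced by $1$. So the blocks of $\CO_z$ are exactly the cosets of $Q$ in $P$.
\end{remark}

\begin{remark}
Consider the matrix of the values $(g_{i_1}\cdots g_{i_n},f_{j_1}\cdots f_{j_n})\in\BA$ of the Drinfeld pairing on monomials of degree $\gamma$. If $z$ is not a root of $1$, its rank at $q=z$ is $\wp(\gamma)$, by the non-degeneracy theorem of \cite{Tan}. For $z$ as in Theorem \ref{thm:main} and $\zeta$ as in Lemma \ref{lem:red}, the rank is at most $\dim B_\gamma$. For $\gamma\in\CC'$ it is therefore an exponentially small fraction of $\wp(\gamma)$.
\end{remark}

\end{document}
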